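\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\com}{\operatorname{Comm}}
\newcommand{\perm}{\operatorname{Perm}}
\newcommand{\NAP}{\operatorname{NAP}}
\newcommand{\aut}{\operatorname{\# Aut}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\one}{\widehat{1}}
\newcommand{\setA}{\mathtt{A}}
\newcommand{\setM}{\mathtt{M}}
\newcommand{\setR}{\mathtt{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\sym}{\mathfrak{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

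\title{When do the two Hopf algebras of an operad coincide?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  For a basic set-operad, Chapoton and Livernet found a surjection from
  the Hopf algebra of functions on its group of series onto the
  incidence Hopf algebra of its posets. We extend this surjection to
  operads that are not basic and describe its kernel. We then classify
  the operads with a binary operation for which it is an isomorphism.
  The basic ones are $\perm$ and those generated by one commutative
  product. For basic operads with a generator of arity at least $4$,
  the question cannot be settled in bounded arity. For finitely
  presented operads, it is undecidable.
\end{abstract}

\section{Introduction}

An operad records how operations are composed. Read backwards, as the
list of all decompositions of an operation, the same information gives
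a coproduct. The Fa\`a di Bruno and Connes--Kreimer Hopf algebras both
arise in this way.

The purpose of this article is to determine the exact relation between
two commutative Hopf algebras attached to a set-operad $\PP$.

The first one is the algebra $\QQ[G_\PP]$ of functions on a group of
formal series indexed by the operations of $\PP$. The second one,
$H_\PP$, is the incidence Hopf algebra, in the sense of Schmitt
\cite{schmitt}, of the posets of M\'endez and Yang \cite{MY} and
Vallette \cite{vallette}. Its construction requires a cancellation
property: $\PP$ has to be basic. Under this hypothesis, Chapoton and
Livernet \cite[Th.~5.4]{CL} constructed a surjective morphism
$\rho:\QQ[G_\PP]\to H_\PP$. They observed that $\rho$ is an isomorphism
for $\com$ and is not one for $\NAP$.

Later work has clarified both sides. M\'endez and Liendo \cite{ML}
describe the source of $\rho$ as the natural Hopf algebra of $\PP$,
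which exists for any set-operad, and Kock and Weber \cite{KW} treat the
corresponding bialgebra for coloured operads. On the side of the
target, Lawvere and Menni \cite{LM} replace posets by finite categories
and obtain a universal Hopf algebra of intervals; see also \cite{GKT}.
To our knowledge, the injectivity of $\rho$ has only been examined on
examples.

Our general result, Theorem \ref{main}, defines $\rho$ without the
hypothesis that $\PP$ is basic. It shows that the kernel is generated
by explicit binomials, which are part of a system of polynomial
generators, and gives a criterion for this kernel to vanish. The
extension of $\rho$ comes from combining the points of view of
\cite{ML,KW} and \cite{LM}. In the basic case, the description of the
kernel could also be deduced from Schmitt's freeness theorem
\cite[Th.~6.4]{schmitt}.

The criterion involves operations of all arities, and most of the
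article is concerned with making it effective. The tool is Lemma
\ref{reading}, which recovers a tree from an abstract interval. It
yields a complete answer when $\PP$ has a binary operation, with no
assumption on the relations: $\rho$ is an isomorphism if and only if
$\PP$ is generated by this operation and the orbit sizes of $\PP(3)$
belong to a list of six (Theorem \ref{binary}). Among basic operads,
this leaves exactly $\perm$ and the operads generated by one
commutative product (Theorem \ref{binary_basic}).

One would like a similar answer for every operad. The last section
proves that there is none. For each $k\geq4$, no condition in bounded
arity decides the question for basic operads generated by one $k$-ary
operation (Theorem \ref{no_test}). For finitely presented operads, no
algorithm decides it (Theorem \ref{undecidable}). We do not know
whether a condition in bounded arity exists for $k=3$, nor whether
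undecidability persists for finitely presented operads that are basic.

\section{Set-operads and intervals}

This section fixes the notation, which follows \cite{CL}, and attaches
a finite category to each operation.

\subsection{Set-operads}

All set-operads $\PP$ are \textbf{augmented}: $\PP(0)$ is empty and
$\PP(1)$ contains only the unit. The sets $\PP(n)$ are assumed to be
finite. We write $\setA_\PP=\coprod_n\PP(n)/\sym_n$ for the set of
\textbf{coinvariants}, $\langle t\rangle$ for the class of an operation
$t$, and $\varepsilon$ for the class of the unit. The set $\setA_\PP$
is the free $\PP$-algebra, in sets, on the generator $\varepsilon$.

For a finite set $I$, an element $x$ of $\Pi_\PP(I)$ consists of a
partition $\pi_x$ of $I$ and a component $x_J\in\PP(J)$ for each block
$J$. Given $\theta\in\Pi_\PP(\pi_x)$, substituting the components of
$x$ in those of $\theta$ gives an element $\theta(x)$ of $\Pi_\PP(I)$.
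This substitution is associative, and one gets a partial order by
declaring $x\leq\theta(x)$. The operad is \textbf{basic} if
$\theta\mapsto\theta(x)$ is always injective.

\subsection{Intervals}

An \textbf{interval} is a finite category with an initial object
$\zero$ and a terminal object $\one$, in which no composite of one or
more non-identity arrows is an endomorphism. These are the M\"obius
intervals of \cite{LM}. Finite bounded posets are examples. The
\textbf{square} is the product of two two-element chains.

For an object $c$ of an interval $C$, the category $[\zero,c]$ of
arrows with target $c$ and the category $[c,\one]$ of arrows with
source $c$ are again intervals. The \textbf{length} $\ell(C)$ is the
largest number of composable non-identity arrows. It vanishes only for
the trivial interval, and
\begin{equation}\label{length}
  \ell(C\times C')=\ell(C)+\ell(C'),\qquad
  \ell([\zero,c])+\ell([c,\one])\leq\ell(C).
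\end{equation}

\subsection{Intervals from set-operads}

For $y\in\Pi_\PP(I)$, let $C_y$ be the following category. Its objects
are the pairs $(x,\theta)$ with $\theta(x)=y$. An arrow from
$(x,\theta)$ to $(x',\theta')$ is an element $\eta\in\Pi_\PP(\pi_x)$
such that $\eta(x)=x'$ and $\theta'(\eta)=\theta$. Arrows are composed
by substitution.

\begin{proposition}\label{intervals}
  The category $C_y$ is an interval, isomorphic to
  $\prod_{J\in\pi_y}C_{y_J}$. For an object $c=(x,\theta)$, one has
  $[\zero,c]\simeq C_x$ and $[c,\one]\simeq C_\theta$. The
  factorizations of an arrow $\eta$ of $C_y$ into two arrows correspond
  to the objects of $C_\eta$. If $\PP$ is basic, then $C_y$ is the
  poset $\{x\mid x\leq y\}$.
\end{proposition}

\begin{proof}
  A non-identity arrow strictly decreases the number of blocks. The
  initial and terminal objects are the pairs in which $x$, respectively
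  $\theta$, consists of units. Objects and arrows can be chosen
  independently in each block of $\pi_y$, which gives the product.

  An arrow $\eta:(z,\zeta)\to(x,\theta)$ is determined by the pair
  $(z,\eta)$, as $\zeta=\theta(\eta)$, and the only condition on this
  pair is $\eta(z)=x$. An arrow $\eta:(x,\theta)\to(x',\theta')$ is
  determined by $(\eta,\theta')$, as $x'=\eta(x)$, and the only
  condition is $\theta'(\eta)=\theta$. These bijections are compatible
  with arrows and give the two isomorphisms. Similarly, each equality
  $\eta=\eta_2(\eta_1)$ gives one factorization of this last arrow,
  through $(\eta_1(x),\theta'(\eta_2))$.

  If $\PP$ is basic, then $\theta$ is determined by $x$ and $\eta$ by
  $x,x'$. Moreover $\eta(x)=x'$ implies $\theta'(\eta)=\theta$, by
  cancellation.
\end{proof}

For an operation $t$, the isomorphism class of $C_t$ depends only on
$\alpha=\langle t\rangle$, and we also write $C_\alpha$. It is trivial
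only for $\alpha=\varepsilon$.

\section{Incidence Hopf algebras}

We now form the incidence Hopf algebra of these intervals and show that
it is a polynomial algebra.

Let $\setM_\PP$ be the commutative monoid of isomorphism classes of
finite products of intervals $C_\alpha$. Let $H_\PP$ be its algebra
over $\QQ$, with basis $(\FF_C)$. By Prop.~\ref{intervals}, the formula
\begin{equation*}
  \Delta\FF_C=\sum_{c\in C}\FF_{[\zero,c]}\otimes\FF_{[c,\one]}
\end{equation*}
defines an algebra morphism $H_\PP\to H_\PP\otimes H_\PP$. It is
coassociative, both iterated coproducts being the same sum over the
arrows of $C$. By (\ref{length}), $H_\PP$ is a connected filtered
bialgebra, hence a Hopf algebra. It is a Hopf subalgebra of that of
\cite{LM}. For a basic operad, it is the algebra $H_\PP$ of \cite{CL}.

A nontrivial interval is \textbf{indecomposable} if it is not a product
of two nontrivial intervals. If $C\times C'$ belongs to $\setM_\PP$,
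then so does $C\simeq[\zero,(\one,\zero)]$. Indecomposability can
therefore be tested inside $\setM_\PP$, and each indecomposable element
of $\setM_\PP$ is some $C_\alpha$.

For posets, the next statement goes back to Hashimoto \cite{hashimoto}
and Schmitt \cite[Th.~6.4]{schmitt}.

\begin{proposition}\label{free}
  The monoid $\setM_\PP$ is the free commutative monoid on its
  indecomposable elements.
\end{proposition}

\begin{proof}
  We use Leray's theorem \cite[Th.~7.5]{MM}: a connected graded
  commutative bialgebra $H$ over $\QQ$ is freely generated by any
  homogeneous basis of a complement of $H_+^2$ in $H_+$. (Degrees are
  doubled, so that no signs occur.) The algebra $H_\PP$ is graded by
  length. Keeping only the terms of $\Delta\FF_C$ of total length
  $\ell(C)$ turns it into such a bialgebra. The space $H_+^2$ is
  spanned by the $\FF_C$ with $C$ nontrivial and decomposable. So the
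  $\FF_C$ with $C$ indecomposable are free generators.
\end{proof}

\begin{lemma}\label{square}
  All the intervals $C_\alpha$ with $\alpha\neq\varepsilon$ are
  indecomposable if and only if none of them is the square.
\end{lemma}

\begin{proof}
  Suppose that $C_t\simeq C\times C'$ with $C,C'$ nontrivial. As $C$ is
  finite and has no cycles, it has an object $c\neq\one$ such that all
  non-identity arrows from $c$ end at $\one$. Then $[c,\one]$ is the
  two-element chain. Choose $c'\in C'$ in the same way. The interval
  $[(c,c'),\one]$ is the square, and by Prop.~\ref{intervals} it is
  $C_u$ for some operation $u$. The converse is clear.
\end{proof}

\section{Groups from operads}

We recall the group $G_\PP$ from \cite[\S4]{CL} and compute its
coproduct in convenient coordinates.

The elements of $G_\PP$ are the series
$a=\sum_{\alpha\in\setA_\PP}\GG_\alpha(a)\,\alpha$ with
$\GG_\varepsilon(a)=1$. If $a_n,b_n\in\QQ\PP(n)$ lift the components of
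arity $n$ of $a$ and $b$, then
\begin{equation*}
  a\times b=\sum_{k\geq1}\ \sum_{n_1,\dots,n_k\geq1}
  \langle a_k(b_{n_1},\dots,b_{n_k})\rangle .
\end{equation*}
The algebra $\QQ[G_\PP]$ is polynomial in the $\GG_\alpha$ with
$\alpha\neq\varepsilon$. Its coproduct is given by
$(\Delta\GG_\alpha)(b\otimes a)=\GG_\alpha(a\times b)$.

For $\alpha=\langle t\rangle$, let $\aut(\alpha)$ be the order of the
stabilizer of $t$. Put $\NN_t=\NN_\alpha=\aut(\alpha)\GG_\alpha$, and
$\NN_x=\prod_J\NN_{x_J}$ for $x\in\Pi_\PP(I)$. The following known
formula identifies $\QQ[G_\PP]$ with the natural Hopf algebra of
\cite{ML}.

\begin{proposition}\label{coproduct}
  For every operation $t$, one has
  $\Delta\NN_t=\sum_{(x,u)\in C_t}\NN_x\otimes\NN_u$.
\end{proposition}

\begin{proof}
  One can take $a_n=\frac1{n!}\sum_{t\in\PP(n)}\NN_t(a)\,t$, and
  similarly for $b_n$. A set with $n$ elements has
  $n!/(n_1!\cdots n_k!)$ ordered partitions with blocks of sizes
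  $n_1,\dots,n_k$, and a partition with $k$ blocks has $k!$ orderings.
  Hence
  \begin{equation*}
    a\times b=\sum_n\frac1{n!}\sum_{x\in\Pi_\PP(n)}\
    \sum_{u\in\PP(\pi_x)}\NN_x(b)\,\NN_u(a)\,\langle u(x)\rangle .
  \end{equation*}
  The sum of the $\NN_x(b)\NN_u(a)$ over the pairs with $u(x)=t$
  depends only on $\langle t\rangle$. It is therefore equal to
  $\NN_t(a\times b)$.
\end{proof}

\section{Main theorem}

We can now compare the two Hopf algebras.

Choose a subset $\setR$ of $\setA_\PP$ such that
$\beta\mapsto C_\beta$ is a bijection from $\setR$ to the
indecomposable elements of $\setM_\PP$. By Prop.~\ref{free}, for each
$\alpha\notin\setR\cup\{\varepsilon\}$ there are unique integers
$n_{\alpha\beta}\geq0$, almost all zero, such that
$C_\alpha\simeq\prod_{\beta\in\setR}C_\beta^{n_{\alpha\beta}}$. Put
\begin{equation*}
  \ZZ_\alpha=\NN_\alpha-\prod_{\beta\in\setR}\NN_\beta^{n_{\alpha\beta}}.
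\end{equation*}

\begin{theorem}\label{main}
  Let $\PP$ be an augmented set-operad, not necessarily basic.
  \begin{enumerate}
  \item The formula $\rho(\GG_\alpha)=\FF_{C_\alpha}/\aut(\alpha)$
    defines a surjective morphism of Hopf algebras
    $\QQ[G_\PP]\to H_\PP$.
  \item The algebra $\QQ[G_\PP]$ is freely generated by the $\NN_\beta$,
    for $\beta\in\setR$, and the $\ZZ_\alpha$. The kernel of $\rho$ is
    the ideal generated by the $\ZZ_\alpha$.
  \item The map $\rho$ is an isomorphism if and only if no $C_\alpha$
    is the square and the $C_\alpha$ are pairwise non-isomorphic.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The formula defines a surjective algebra morphism, and
  $\rho(\NN_x)=\FF_{C_x}$ for all $x$. It respects the counits, and it
  respects the coproducts by Prop.~\ref{intervals} and
  Prop.~\ref{coproduct}.

  Replacing each $\NN_\alpha$ with
  $\alpha\notin\setR\cup\{\varepsilon\}$ by $\ZZ_\alpha$ is a
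  triangular change of variables. The map $\rho$ kills the
  $\ZZ_\alpha$. By Prop.~\ref{free}, it sends the $\NN_\beta$ to free
  generators of $H_\PP$. This proves the second statement.

  Thus $\rho$ is injective if and only if
  $\setR=\setA_\PP\setminus\{\varepsilon\}$, that is, the nontrivial
  $C_\alpha$ are indecomposable and pairwise non-isomorphic. Lemma
  \ref{square} gives the third statement.
\end{proof}

In terms of groups, $\spec H_\PP$ is the subgroup of $G_\PP$ with
equations $\ZZ_\alpha=0$. For $\NAP$, these are the equations found in
\cite[\S6.4]{CL}. In the coordinates $\NN_\alpha$ all the formulas have
integer coefficients, so the theorem holds in this form over any
commutative ring.

Remark: posets cannot be used in place of the $C_t$ when $\PP$ is not
basic. Suppose that sending $\NN_t$ to the class of the poset
$\{x\mid x\leq t\}$ respects coproducts. Apply to both tensor factors
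the character equal to $1$ on every poset. Then $C_t$ has as many
objects as there are elements $x\leq t$. So $u$ is determined by $x$
and $u(x)$, and $\PP$ is basic.

\section{Operads with one generator}

In this section, we reduce the problem to operads with one generator
and show how much of an operation can be read on its interval.

\subsection{Trees and colours}

Any operad is generated by the operations that have exactly two
decompositions, the trivial ones. Their interval is the two-element
chain. If $\rho$ is an isomorphism, they form at most one orbit. Leaving
aside the trivial operad, we may therefore assume that $\PP$ is
generated by one operation $\mu\in\PP(\Sigma)$, where $\Sigma$ has
$k\geq2$ elements. Let $K\subset\sym_\Sigma$ be the stabilizer of
$\mu$.

A \textbf{shape} is a finite set of words on $\Sigma$, called
vertices, which is closed under taking prefixes. Its \textbf{weight}
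is the number of vertices. Its \textbf{leaves} are the words that are
not vertices but whose proper prefixes all are. If $w$ and $wx$ are
vertices, with $x\in\Sigma$, they are joined by an edge with letter
$x$. A \textbf{tree} on $I$ is a shape whose leaves are labelled
bijectively by $I$. Trees form the free operad on one generator without
symmetries, and $\PP$ is a quotient of this operad. The weight of an
operation is determined by its arity.

A \textbf{$K$-tree} is a tree considered up to permuting the inputs of
each vertex by $K$. Equivalently, it is a rooted tree with leaves $I$
in which each vertex carries an operation of weight $1$ on its set of
inputs. A $K$-tree of weight $r$ comes from $(\#K)^r$ trees.

For $x\in\Sigma$, let $m_x$ be the number of $K$-trees representing a
given operation of the orbit $\langle\mu\circ_x\mu\rangle$. The
interval of this operation is the poset with $m_x$ incomparable
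elements between $\zero$ and $\one$. Two letters $x,y$ have the same
\textbf{colour} if
$\langle\mu\circ_x\mu\rangle=\langle\mu\circ_y\mu\rangle$. We call
$\PP$ \textbf{separated} if no $m_x$ equals $2$, and $m_x\neq m_y$
whenever $x$ and $y$ have different colours. By Theorem \ref{main},
this condition is necessary for $\rho$ to be an isomorphism.

\subsection{Reading a tree on an interval}

\begin{lemma}\label{reading}
  Assume that no $m_x$ equals $2$ and that $C_t\simeq C_{t'}$. Then
  there are trees representing $t$ and $t'$, and an isomorphism between
  the rooted trees formed by their vertices, such that $m_x=m_y$
  whenever an edge with letter $x$ is sent to an edge with letter $y$.
\end{lemma}

\begin{proof}
  Call an arrow elementary if it is neither an identity nor a composite
  of two non-identity arrows. By Prop.~\ref{intervals}, this means that
  one of its components has weight $1$ and the others are units. The
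  chains of elementary arrows from $\zero$ to $\one$ in $C_t$ therefore
  correspond to the pairs $(T,L)$, where $T$ is a $K$-tree representing
  $t$ and $L$ is a total order on its vertices in which children come
  before their parent. We call such orders admissible.

  Let $v,w$ be consecutive in $L$, and let $\eta$ be the composite of
  the two corresponding arrows. There are two cases.
  \begin{itemize}
  \item[(a)] The vertex $w$ is the parent of $v$, by an edge with
    letter $x$. Then $\eta$ has one non-unit component, of class
    $\langle\mu\circ_x\mu\rangle$. It has $m_x\neq2$ factorizations
    into two elementary arrows.
  \item[(b)] The vertices $v,w$ are not adjacent. Then $\eta$ has two
    non-unit components, each of weight $1$, and exactly two such
    factorizations. Passing to the other one keeps $T$ and exchanges
    $v$ and $w$ in $L$.
  \end{itemize}

  Let $f:C_t\to C_{t'}$ be an isomorphism. Fix a chain $(T,L)$, with
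  image $(T',L')$. Let $\varphi$ be the bijection between vertices that
  carries $L$ to $L'$. We claim that $f(T,M)=(T',\varphi M)$ for every
  admissible order $M$ on $T$. Suppose this is true for $M$, and let
  $v,w$ be consecutive in $M$ and not adjacent. As $f$ preserves the
  number of factorizations, $\varphi v$ and $\varphi w$ are in case (b)
  too, and $f$ sends the other factorization to the other
  factorization. So the claim is true for the order obtained by
  exchanging $v$ and $w$. Any two linear extensions of a finite poset
  are connected by exchanges of consecutive incomparable elements,
  which proves the claim.

  Now take an edge of $T$, with letter $x$, between $v$ and its parent
  $w$. Some admissible order makes $v$ and $w$ consecutive. By the
  claim, $\varphi v$ and $\varphi w$ are in case (a), with the same
  number $m_x$ of factorizations. Hence $\varphi w$ is the parent of
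  $\varphi v$, by an edge with a letter $y$ such that $m_y=m_x$. As $T$
  and $T'$ have the same number of edges, $\varphi$ is an isomorphism.
\end{proof}

\begin{proposition}\label{criterion}
  Assume that $\PP$ is separated and that the map
  $\setA_\PP^\Sigma\to\setA_\PP$ defined by $\mu$ is invariant under
  the permutations of $\Sigma$ that preserve colours. Then $\rho$ is an
  isomorphism.
\end{proposition}

\begin{proof}
  The length of $C_t$ is the weight of $t$, so a square could only
  occur in weight $2$, where it is excluded. If $C_t\simeq C_{t'}$,
  Lemma \ref{reading} gives two shapes representing $\langle t\rangle$
  and $\langle t'\rangle$ and an isomorphism between them that
  preserves the colours of edges. Two such shapes have the same class
  in $\setA_\PP$, by induction on the weight. Indeed, the subtrees at
  corresponding children of the roots have the same class, and the
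  bijection between these children extends to a permutation of $\Sigma$
  preserving colours. Theorem \ref{main} now applies.
\end{proof}

\begin{corollary}\label{symmetric}
  If $\PP$ is generated by one totally symmetric operation, then $\rho$
  is an isomorphism.
\end{corollary}

\begin{proof}
  There is one colour, and $m_x$ is the index of $\sym_k\times\sym_{k-1}$
  in the stabilizer of $\mu\circ_x\mu$. This subgroup of $\sym_{2k-1}$
  is its own normalizer, since its two orbits have different sizes.
  Hence $m_x\neq2$.
\end{proof}

The next remark will be our way to prove that $\rho$ is not injective.

\begin{lemma}\label{obstruction}
  Let $\tau\in\sym_\Sigma$ act on words letter by letter. Assume that
  it preserves the congruence on trees that defines $\PP$, and that
  some shape $T$ satisfies $\langle T\rangle\neq\langle\tau T\rangle$.
  Then $\rho$ is not injective.
\end{lemma}

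\begin{proof}
  The permutation $\tau$ induces an automorphism of $\PP$, hence an
  isomorphism $C_{\langle T\rangle}\simeq C_{\langle\tau T\rangle}$.
\end{proof}

\section{Application to binary operads}

We now treat the operads with $\PP(2)\neq\emptyset$. The binary
generator is written as a product. The quadratic operads of this kind
have been listed by Laubie \cite{laubie}; here the relations are
arbitrary.

\subsection{The general case}

\begin{lemma}\label{collapse}
  Let $\PP$ be generated by one non-commutative product, and assume
  that $\PP(3)$ is a single orbit with at most $3$ elements. Then
  either the identity $(xy)z=z(xy)$ holds, or every $\PP(n)$ is a
  single orbit. In both cases the product of $\setA_\PP$ is
  commutative.
\end{lemma}

\begin{proof}
  Suppose first that the stabilizer of $(x_1x_2)x_3$ contains a
  permutation moving $3$. Let $n\geq3$, and assume that there is only
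  one coinvariant $e_j$ in each arity $j<n$. Every coinvariant of arity
  $n$ is one of the $r_c=e_{n-c}e_c$. For $c\leq n-2$, write
  $r_c=(e_pe_q)e_c$. We may choose $p,q$ so that the factor that the
  permutation brings to the last position is $e_1$. Hence $r_c=r_1$.
  Since $\PP(3)$ is a single orbit, $r_{n-1}=e_1(e_1e_{n-2})$ is also of
  the form $(e_pe_q)e_c$, and so it equals $r_1$. By induction, every
  $\PP(n)$ is a single orbit. The mirror argument applies if the
  stabilizer of $x_1(x_2x_3)$ contains a permutation moving $1$.

  Otherwise, as both stabilizers are nontrivial, $(x_1x_2)x_3$ and
  $x_3(x_1x_2)$ both have the stabilizer $\{1,(1\,2)\}$. Only one point
  of a transitive $\sym_3$-set can have this stabilizer, so they are
  equal. Then two elements of $\setA_\PP$ commute as soon as one of
  them is not $\varepsilon$, and the product is again commutative.
\end{proof}

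\begin{theorem}\label{binary}
  Assume that $\PP(2)$ is not empty. The following are equivalent.
  \begin{enumerate}
  \item The map $\rho$ is an isomorphism.
  \item The operad $\PP$ is generated by one binary operation and is
    separated.
  \item The operad $\PP$ is generated by one binary operation, and the
    list of sizes of the $\sym_3$-orbits of $\PP(3)$ is one of
    \begin{equation*}
      (1),\quad(2),\quad(3),\quad(1,2),\quad(1,6),\quad(2,6).
    \end{equation*}
  \end{enumerate}
\end{theorem}

\begin{proof}
  A binary operation has only the trivial decompositions, so we have
  already seen that the first condition implies the second one. Assume
  from now on that $\PP$ is generated by one product. If it is
  commutative, the list is $(1)$ or $(3)$, and all three conditions
  hold by Corollary \ref{symmetric}.

  If not, $K$ is trivial and the twelve trees of weight $2$ form two
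  free orbits. When $\PP(3)$ has two orbits, of sizes $s$ and $s'$,
  there are two colours, and the numbers $m_x$ are $6/s$ and $6/s'$.
  Then $\PP$ is separated exactly for the lists $(1,2)$, $(1,6)$ and
  $(2,6)$. The invariance condition of Prop.~\ref{criterion} is empty,
  so $\rho$ is an isomorphism in these cases. When $\PP(3)$ is one
  orbit of size $s$, there is one colour and $m_x=12/s$. Then $\PP$ is
  separated exactly for $s\leq3$, and in this case Lemma \ref{collapse}
  provides the invariance condition.
\end{proof}

For example, the list is $(6)$ for the associative operad and $(3,6)$
for $\NAP$.

\subsection{Basic operads}

The operad $\perm$ is generated by one product subject to
$(xy)z=x(yz)=x(zy)$. It is basic, and $\perm(I)=I$. Its incidence Hopf
algebra is studied in \cite{CV}.

\begin{theorem}\label{binary_basic}
  Let $\PP$ be a basic operad with $\PP(2)\neq\emptyset$. Then $\rho$
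  is an isomorphism if and only if $\PP$ is generated by one
  commutative product or is isomorphic to $\perm$.
\end{theorem}

\begin{proof}
  These operads satisfy the third condition of Theorem \ref{binary}.
  Conversely, let $\PP$ be basic, generated by a non-commutative
  product, and satisfy this condition. As $\PP$ is basic, no identity
  $pq=qp$ holds between operations $p,q$ on disjoint sets, and
  $\#\PP(n)$ is nondecreasing. We write $[x_1\cdots x_n]$ for the
  product bracketed from the left.

  Suppose that $\PP(3)$ has an orbit of size $1$ or $2$. Its elements
  are fixed by the $3$-cycles. Up to reversing the product,
  $(xy)z=(yz)x=(zx)y$. Then
  \begin{equation*}
    [x_1\cdots x_5]=((x_3x_4)(x_1x_2))x_5=((x_1x_2)x_5)(x_3x_4)
  \end{equation*}
  is invariant under $(1\,2\,3)$ and $(1\,2\,5)$, hence under
  $(2\,3\,5)$. Multiplying on the right, or substituting a product for
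  $x_1$, shows that $[x_1\cdots x_6]$ is invariant under $(1\,2\,3)$,
  $(2\,3\,5)$ and $(3\,4\,6)$. These generate the alternating group. For
  $p=[x_1x_2x_3x_4]$ and $q=x_5x_6$, we obtain
  \begin{equation*}
    pq=(q[x_1x_2x_3])x_4=[x_1x_2x_3x_5x_6x_4]=[x_1\cdots x_6]=qp,
  \end{equation*}
  a contradiction.

  Therefore $\PP(3)$ is one orbit of size $3$, which we identify with
  $\{x_1,x_2,x_3\}$. Let $x_i$ and $x_j$ be the images of $(x_1x_2)x_3$
  and $x_1(x_2x_3)$. Reversing the product changes $(i,j)$ into
  $(4-j,4-i)$, so there are six cases. The cases $(1,2)$ and $(3,1)$
  give $(xy)z=z(xy)$, which is excluded. In the others, $\PP(4)$ is the
  orbit of $t=[x_1x_2x_3x_4]$, by Lemma \ref{collapse}.
  \begin{itemize}
  \item In case $(1,3)$, $t$ is symmetric in $x_2,x_3,x_4$. It equals
    $x_3(x_4(x_1x_2))$, which is symmetric in $x_1,x_3,x_4$.
  \item In case $(2,1)$, one has
    $t=x_3((x_1x_2)x_4)=x_3(x_2(x_1x_4))=x_3((x_1x_4)x_2)$. So $t$ is
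    invariant under $(1\,3)$, $(1\,4)$ and $(1\,2)$.
  \item In case $(2,2)$, the product is associative and $xyz=zyx$. So
    $t$ is invariant under $(1\,3)$, $(2\,4)$ and $(1\,4)$.
  \end{itemize}
  Each time $\PP(4)$ is a point, whereas $\#\PP(3)=3$. There remains
  the case $(1,1)$, where $\PP$ is a quotient of $\perm$. For $n\geq2$,
  the only proper quotient of the $\sym_n$-set $\perm(n)$ is a point.
  Since $\#\PP(n)\geq2$, we get $\PP=\perm$.
\end{proof}

\section{Application to operads of higher arity}

Being separated is no longer sufficient when $k=3$. The free operad on
a ternary operation with cyclic symmetry has one colour, with $m_x=1$.
But Lemma \ref{obstruction} applies to a transposition and the class
$\mu(\varepsilon,\mu,\mu\circ_1\mu)$. We show in this section that
adding further conditions cannot repair the criterion in general.

\subsection{No criterion in bounded arity}

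Two trees $T,T'$ on $I$, with leaves $(w_i)$ and $(w'_i)$, define a
bijection $g_{T,T'}:w_i\xi\mapsto w'_i\xi$ of the set
$\Sigma^{\mathbb N}$ of infinite words. These bijections form the
Higman--Thompson group $V$. For $g\in V$ and $x\in\Sigma$, let
$g^{(x)}$ send $x\xi$ to $xg(\xi)$ and fix all other infinite words.
The following construction runs in the opposite direction to Dehornoy's
geometry group of a family of laws \cite{dehornoy}.

\begin{lemma}\label{thompson}
  Let $\Gamma$ be a subgroup of $V$ stable under the maps
  $g\mapsto g^{(x)}$. Identifying $T$ and $T'$ when
  $g_{T,T'}\in\Gamma$ defines a basic operad.
\end{lemma}

\begin{proof}
  Let $Y=(Y_i)$ and $Y'=(Y'_i)$ be families of trees. The element
  $g_{T(Y),T(Y')}$ is the product of the $g_{Y_i,Y'_i}$, each acting
  after the prefix $w_i$, and $g_{T(Y),T'(Y)}=g_{T,T'}$. These two
  facts show that the relation is a congruence. The second one shows
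  that the quotient is basic.
\end{proof}

Let $n=k-2\geq2$, and $\Sigma=X\sqcup\{c,d\}$ with
$X=\{x_1,\dots,x_n\}$. Put $\Omega=\{c,d\}^{\mathbb N}$ and fix
$N\in\{1,2,\dots,\infty\}$.

Let $\Lambda_N$ be the group of the $g\in V$ that preserve $\Omega$ and
act on it by an automorphism of the binary tree $\{c,d\}^*$ which
changes only the first $N$ letters. This automorphism exchanges the two
children at finitely many vertices. The parity of their number defines
a group morphism $s:\Lambda_N\to\{\pm1\}$.

A \textbf{side word} is a word $wx$ with $w\in\{c,d\}^*$ and $x\in X$.
Each infinite word outside $\Omega$ begins with exactly one side word.
We partition the side words into \textbf{families}
$\{uc^jx\mid j\geq0,\ x\in X\}$, where $u\in\{c,d\}^*$ is empty or ends
with $d$.

Let $\Gamma_N$ be the set of the $g\in V$ that fix $\Omega$ pointwise
and satisfy the following two conditions. First, for each side word $v$,
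\begin{equation*}
  g(v\xi)=\sigma(v)\,g_v(\xi),
\end{equation*}
where $g_v\in\Lambda_N$ and $\sigma$ is a permutation of the side words
preserving each family. Second, for each family $E$,
\begin{equation}\label{parity}
  \sgn(\sigma|_E)\prod_{v\in E}s(g_v)=1 .
\end{equation}
This makes sense because $g$ is the identity near $\Omega$. The left
side of (\ref{parity}) is multiplicative in $g$, so $\Gamma_N$ is a
group. It is stable under $g\mapsto g^{(c)}$ and $g\mapsto g^{(d)}$,
because adding the prefix $c$ or $d$ sends distinct families into
distinct families. It is stable under $g\mapsto g^{(x)}$ for $x\in X$,
because $\Gamma_N\subset\Lambda_N$ and $s=1$ on $\Gamma_N$. Let $\PP_N$
be the basic operad given by Lemma \ref{thompson}.

\begin{theorem}\label{no_test}
  Let $k\geq4$. For every finite $N$, the basic operads $\PP_N$ and
  $\PP_\infty$, each generated by one $k$-ary operation, coincide in
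  weights at most $N$. The map $\rho$ is an isomorphism for
  $\PP_\infty$ but not for $\PP_N$.
\end{theorem}

\begin{proof}
  Let $g=g_{T,T'}$ belong to some $\Gamma_N$. It fixes each leaf of $T$
  that lies in $\{c,d\}^*$. If a side word $v$ is not a vertex of $T$,
  then $g_v=1$. If it is one, then $g_v$ is defined by the subtrees of
  $T$ at $v$ and of $T'$ at $\sigma(v)$. When $T$ has weight at most
  $N$, these subtrees have leaves of length less than $N$. So for such
  trees the groups $\Gamma_N$ and $\Gamma_\infty$ define the same
  relation.

  We next check that $\PP_\infty$ is separated. The group $K$ is the
  alternating group of $X$, of order $n!/2$. We count the trees
  equivalent to a given one of weight $2$, and divide by $(\#K)^2$.
  \begin{itemize}
  \item For $\mu\circ_d\mu$, one can apply an even permutation to $X$
    and another one to $dX$. Hence $m_d=1$.
  \item For $\mu\circ_c\mu$, one can apply an even permutation to
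    $X\cup cX$. Hence $m_c=2\binom{2n}{n}\geq12$.
  \item For $\mu\circ_x\mu$ with $x\in X$, one can apply any
    $\sigma\in\sym_X$ at the root and any element of
    $\sym_X\times\sym_{\{c,d\}}$ at the other vertex, subject to
    (\ref{parity}). This gives $(n!)^2$ trees. Hence $m_x=4$, and all
    letters of $X$ have the same colour.
  \end{itemize}

  To apply Prop.~\ref{criterion} to $\PP_\infty$, we must show that an
  odd permutation $\sigma$ of the inputs $X$ of the root does not change
  the class of a shape. This is clear if no letter of $X$ is a vertex.
  If $x\in X$ is a vertex, choose a longest vertex $xw$ with
  $w\in\{c,d\}^*$. Then $xwc$ and $xwd$ are leaves, and exchanging them
  does not change the shape. This exchange followed by $\sigma$ is an
  element of $\Gamma_\infty$. So $\rho$ is an isomorphism for
  $\PP_\infty$.

  Finally let $N$ be finite. The transposition $\tau=(x_1\,x_2)$, acting
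  letter by letter, normalizes $\Gamma_N$. Let $T$ be the shape formed
  by the prefixes of the words $x_ic^{N+i}$, for $1\leq i\leq n$.
  Suppose that $g\in\Gamma_N$ relates a tree of shape $T$ to a tree of
  shape $\tau T$. As $g$ fixes the leaves $c$ and $d$, the permutation
  $\sigma$ moves only letters of $X$. Counting the leaves of the
  subtrees gives $\sigma=\tau$ on $X$. Each $g_{x_i}$ permutes the
  leaves of the shape formed by the prefixes of $c^{N+i}$. The
  corresponding automorphism of the binary tree is trivial beyond these
  leaves and fixes the vertex $c^{N+i}$. It cannot exchange the children
  of this vertex, since it changes only the first $N$ letters. So it is
  the identity, and $s(g_{x_i})=1$. This contradicts (\ref{parity}) for
  the family containing $X$. Hence
  $\langle T\rangle\neq\langle\tau T\rangle$, and Lemma
  \ref{obstruction} applies.
\end{proof}

\subsection{Undecidability}

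We use Post's theorem \cite{post}. Given finite alphabets $B,B'$ and
monoid morphisms $f_1,f_2:B^*\to B'^*$ sending letters to nonempty
words, it is undecidable whether there is a \textbf{solution}, that is,
a nonempty word $z$ with $f_1(z)=f_2(z)$. Fix such data, and let
$L\geq1$ bound the lengths of the images of the letters.

Consider a device with a state $e\in\{1,2\}$ and two finite tapes,
written in $B\sqcup\{\#\}$ and $B'\sqcup\{\#\}$. Each tape has a cursor
placed between cells. We record a \textbf{configuration} as five words
$\omega=(\omega_1,\dots,\omega_5)$: the four half tapes, read outwards
from the cursors, and a word on $\{1,2\}$ whose first letter is the
state. On each side of the cursors, left or right, there are two
possible \textbf{moves}.
\begin{itemize}
\item If, next to the cursors on this side, the tapes carry a letter
  $\beta\in B$ and the word $f_e(\beta)$, a \textbf{shift} carries the
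  cursors across them.
\item If both tapes carry $\#$ next to the cursors on this side, a
  \textbf{switch} changes the state.
\end{itemize}
Moves can be undone by moves. They preserve the total length and
involve only the first $L$ letters of each word. A configuration is
\textbf{short} if one of its words has fewer than $L$ letters. If it is
not short, it is \textbf{faulty} when some side allows no move or when
the first cursor stands between two $\#$. In all other cases it is
\textbf{good}.

\begin{lemma}\label{device}
  There is a nonempty set of good configurations stable under moves if
  and only if there is a solution.
\end{lemma}

\begin{proof}
  Given a solution $z$, take the tapes $\#^Lz\#^L$ and
  $\#^Lf_1(z)\#^L$, and a fifth word of length $L$. The configurations
  with state $e$ and cursors after $\#^Lz'$ and $\#^Lf_e(z')$, for
  $e\in\{1,2\}$ and $z'$ a prefix of $z$, form such a set.

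  Conversely, start in such a set and shift to the left as long as
  possible. A switch is then allowed on the left. Let $z$ and $y$ be the
  longest words without $\#$ that lie just to the right of the cursors.
  The word $z$ is nonempty. From this position, in either state $e$,
  shift to the right as long as possible. A switch is then allowed on
  the right, so the cursors have crossed exactly $z$ and $y$. Hence
  $f_1(z)=y=f_2(z)$.
\end{proof}

We now encode the device in an operad. For $1\leq j\leq5$, let $W_j$ be
the product of the alphabet of $\omega_j$ by $\{\pm1\}$, and put
\begin{equation*}
  \Sigma=\{a,b\}\sqcup W_1\sqcup\dots\sqcup W_5\sqcup D .
\end{equation*}
Let $\iota_j\in\sym_\Sigma$ change the signs of the letters of $W_j$.
The finite set $D$ is chosen so large that there are subgroups
$K_i\subset\sym_D$, for $i\in\Sigma\setminus\{a,b\}$, whose orders are
distinct and greater than $32$. This is possible, because cyclic and
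symmetric subgroups already provide $(2-o(1))\,\#D$ different orders.

A \textbf{signed configuration} is a family of words
$\omega_j\in W_j^*$. For $x\in\{a,b\}$, let $T_x(\omega)$ be the shape
formed by the prefixes of the five words $x\omega_j$. To \textbf{flip}
a tree is to exchange the inputs $a$ and $b$ of its root. Let $\PP$ be
the quotient of the operad of trees by the following finite set of
relations.
\begin{itemize}
\item[(R1)] For $i\notin\{a,b\}$, the tree $\mu\circ_i\mu$ is invariant
  under $K_i$ acting on the inputs of the vertex $i$.
\item[(R2)] For $u\in W_j^*$ of length less than $L$, a tree whose
  vertices are the prefixes of $au$ equals the tree obtained by applying
  $\iota_j$ to the inputs of $au$ and flipping.
\item[(R3)] If $u$ is a faulty signed configuration whose words have
  length $L$, a tree of shape $T_a(u)$ equals its flip.
\item[(R4)] Let $u$ be a signed configuration whose words have length
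  $L$. Let $u'$ be obtained from $u$ by a move, with any signs having
  the same product as those of $u$. For $x\in\{a,b\}$, trees of shapes
  $T_x(u)$ and $T_x(u')$ are equal whenever the leaves of length $1$
  have the same labels and, for all $j$ and $w\in W_j$, the leaves
  $xu_jw$ and $xu'_jw$ have the same label.
\end{itemize}
The two shapes in (R4) have the same weight, so such pairs of trees
exist.

\begin{proposition}\label{reduction}
  For this operad, $\rho$ is an isomorphism if and only if there is no
  solution.
\end{proposition}

\begin{proof}
  The group $K$ is trivial. The relations of weight $2$ are (R1), and
  (R2) with $u$ empty. They give $m_i=\#K_i$ for $i\notin\{a,b\}$, and
  $m_a=m_b=2^5$. So $\PP$ is separated, and $\{a,b\}$ is the only colour
  with more than one letter.

  Assume that there is no solution. By Prop.~\ref{criterion}, it is
  enough to prove that $\mu(U,Y,Z)$ and $\mu(Y,U,Z)$ have the same class
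  in $\setA_\PP$. Here $U,Y$ are the shapes placed at the inputs $a,b$,
  and $Z$ stands for the others. By symmetry, we may assume that $U$ is
  nonempty. Say that $U$ carries a signed configuration $\omega$ if each
  $\omega_j$ is a vertex of $U$ and all the $\omega_jw$ with $w\in W_j$
  are leaves. Every nonempty shape carries some $\omega$.

  If $\omega$ is not short and a move leads from it to $\omega'$, apply
  (R4) for $x=a$ and for $x=b$, with the same matching of leaves in the
  subtree. This gives a shape $U'$, carrying a signed version of
  $\omega'$, such that
  \begin{equation*}
    \langle\mu(U,Y,Z)\rangle=\langle\mu(U',Y,Z)\rangle,\qquad
    \langle\mu(Y,U,Z)\rangle=\langle\mu(Y,U',Z)\rangle .
  \end{equation*}
  By Lemma \ref{device}, we can repeat this until the configuration is
  short or faulty. If it is faulty, (R3) performs the flip. If some
  $\omega_j$ has length less than $L$, use (R2) with $u=\omega_j$. There
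  $\iota_j$ only permutes leaves, so the effect on the shape is again
  the flip. Hence $\rho$ is an isomorphism.

  Assume now that there is a solution, and let $\mathcal O$ be a set
  given by Lemma \ref{device}. Consider the shapes $T_x(\omega)$, where
  $\omega$ is a signed version of an element of $\mathcal O$. Define the
  sign of such a shape as the product of all the signs in $\omega$,
  multiplied by $-1$ if $x=b$. We claim that applying a relation, in
  either direction and at any vertex, gives another such shape with the
  same sign.

  No edge has its letter in $D$, so (R1) only permutes leaves. The other
  relations can only be applied at the root, since there is only one
  edge with letter $a$ or $b$. As $\omega$ is not short, (R2) changes
  $x$ and the sign of exactly one letter of $\omega$. As $\omega$ is not
  faulty, (R3) never applies. In (R4), the only inputs of the relation
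  that receive nonempty subtrees are among those with a prescribed
  matching. So (R4) performs a move or undoes one, and it preserves $x$
  and the product of the signs. This proves the claim.

  It follows that $\langle T_a(\omega)\rangle\neq\langle
  T_b(\omega)\rangle$. The transposition $\tau=(a\,b)$, acting letter by
  letter, preserves the families (R1) and (R4), and exchanges the two
  sides of each relation (R2) or (R3), up to relabelling. Since
  $\tau T_a(\omega)=T_b(\omega)$, Lemma \ref{obstruction} shows that
  $\rho$ is not injective.
\end{proof}

The presentation of $\PP$ can be computed from $f_1$ and $f_2$. Post's
theorem therefore gives our last result.

\begin{theorem}\label{undecidable}
  No algorithm decides, from a finite presentation of an augmented
  set-operad with one generator, whether $\rho$ is an isomorphism. This
  remains true if the operad is known to be separated.
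\end{theorem}

\begin{thebibliography}{99}

\bibitem{CL} F.~Chapoton and M.~Livernet, Relating two Hopf algebras
  built from an operad, \emph{Int. Math. Res. Not.} (2007);
  arXiv:0707.3725.

\bibitem{CV} F.~Chapoton and B.~Vallette, Pointed and multi-pointed
  partitions of type $A$ and $B$, \emph{J. Algebraic Combin.} 23 (2006),
  295--316.

\bibitem{dehornoy} P.~Dehornoy, Geometric presentations for Thompson's
  groups, \emph{J. Pure Appl. Algebra} 203 (2005), 1--44.

\bibitem{GKT} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, Decomposition
  spaces, incidence algebras and M\"obius inversion III: the
  decomposition space of M\"obius intervals, \emph{Adv. Math.} 334
  (2018), 544--584.

\bibitem{hashimoto} J.~Hashimoto, On direct product decomposition of
  partially ordered sets, \emph{Ann. of Math.} 54 (1951), 315--318.

\bibitem{KW} J.~Kock and M.~Weber, Fa\`a di Bruno for operads and
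  internal algebras, \emph{J. London Math. Soc.} 99 (2019), 919--944.

\bibitem{laubie} P.~Laubie, On Hilbert series of Koszul operads and a
  classification result for set-operads, arXiv:2509.14419.

\bibitem{LM} F.~W. Lawvere and M.~Menni, The Hopf algebra of M\"obius
  intervals, \emph{Theory Appl. Categ.} 24 (2010), 221--265.

\bibitem{ML} M.~A. M\'endez and J.~C. Liendo, An antipode formula for
  the natural Hopf algebra of a set operad, \emph{Adv. in Appl. Math.}
  53 (2014), 112--140.

\bibitem{MY} M.~M\'endez and J.~Yang, M\"obius species, \emph{Adv.
    Math.} 85 (1991), 83--128.

\bibitem{MM} J.~W. Milnor and J.~C. Moore, On the structure of Hopf
  algebras, \emph{Ann. of Math.} 81 (1965), 211--264.

\bibitem{post} E.~L. Post, A variant of a recursively unsolvable
  problem, \emph{Bull. Amer. Math. Soc.} 52 (1946), 264--268.

\bibitem{schmitt} W.~R. Schmitt, Incidence Hopf algebras, \emph{J. Pure
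    Appl. Algebra} 96 (1994), 299--330.

\bibitem{vallette} B.~Vallette, Homology of generalized partition
  posets, \emph{J. Pure Appl. Algebra} 208 (2007), 699--725.

\end{thebibliography}

\end{document}
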